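\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Assumption}{Assumption}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\newtheorem{Algorithm}{Algorithm}

\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Norm}[1]{\Big\|#1\Big\|}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bN}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\rtr}{r_{\rm tr}}
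\DeclareMathOperator{\Tr}{Tr}

\title{Sharp constants for robust subgaussian mean estimation\\ in nearly linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate a mean vector from $N$ independent heavy-tailed observations in $\bR^d$, of which at most $k$ have been replaced by an adversary. The optimal rate for this problem is the sum of the three terms
\[
\sqrt{\frac{\Tr(\Sigma)}{N}},\qquad \sqrt{\frac{2\norm{\Sigma}_{op}\log(1/\delta)}{N}},\qquad 2\sqrt{\frac{\norm{\Sigma}_{op}\,k}{N}},
\]
where $\Sigma$ is the covariance matrix. Let $n=k+\log(4/\delta)$. For every $\eta\in(0,1]$ and $N\geq C\eta^{-9}n$, we give an algorithm whose error is at most $1+\eta$ times the largest of these terms plus $C\eta^{-12}$ times the second largest, with probability at least $1-\delta-e^{-u}$. None of the three leading constants can be lowered. The algorithm uses no information on $\Sigma$. For fixed $\eta$ it runs in time $\tilde O(Nd+und)$, like the algorithm of Depersin and Lecu\'e, which attains the rate up to a large constant factor. The Gaussian constants were previously known for uncorrupted data, when $d\ll\log(1/\delta)$ or when the effective rank of $\Sigma$ is much larger than $\log^2(1/\delta)$. We obtain them whenever the effective rank and $\log(1/\delta)$ are of different orders.
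\end{abstract}

\noindent\textbf{AMS subject classification:} 62F35\\
\textbf{Keywords:} robustness, heavy-tailed data, sharp constants, fast algorithms.

\section{Introduction on the constants in robust mean estimation}

The empirical mean of $N$ independent $\cN(\mu,\Sigma)$ vectors lies, with probability at least $1-\delta$, within Euclidean distance $\rtr+r_\delta$ of $\mu$, where
\begin{equation}\label{eq:gauss}
\rtr=\sqrt{\frac{\Tr(\Sigma)}{N}}\qquad\mbox{and}\qquad r_\delta=\sqrt{\frac{2\norm{\Sigma}_{op}\log(1/\delta)}{N}}.
\end{equation}
Which term dominates depends on how the effective rank $\mathbf r(\Sigma)=\Tr(\Sigma)/\norm{\Sigma}_{op}$ compares with $\log(1/\delta)$. Lugosi and Mendelson \cite{LM19} proved that a constant multiple of this radius can be reached for every distribution with a covariance matrix. If $k$ observations are corrupted, a third term of order $\sqrt{\norm{\Sigma}_{op}k/N}$ is necessary and sufficient \cite{LM21}.

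Polynomial time algorithms were found in \cite{Hop,CFB} for heavy tails and in \cite{DKKLMS,LRV} for outliers. For outliers, nearly linear time was reached in \cite{CDG,DHL}. Our starting point is the following result of Depersin and Lecu\'e, which handles both difficulties with one fast algorithm.

\begin{Theorem}[Theorem~2 in the arXiv version of \cite{DL}]\label{theo:DL}
Suppose that the observations indexed outside a set $\cO$ are independent, with mean $\mu$ and covariance at most $\Sigma$. Let $300|\cO|\leq K\leq N$ and $u\in\bN^*$. There is an algorithm which, with probability at least $1-e^{-K/180000}-10^{-u}$, stops in time $\tilde O(Nd+uKd)$ and returns $\hat\mu_K$ with
\[
\norm{\hat\mu_K-\mu}_2\leq808\left(1200\sqrt{\frac{\Tr(\Sigma)}{N}}+\sqrt{\frac{1200\norm{\Sigma}_{op}K}{N}}\right).
\]
\end{Theorem}

Spectral and reweighting methods with subgaussian rates have since been given in \cite{LLVZ,DKP,HLZ,ORT}. In all of them the error is controlled up to a constant factor. The square of this factor multiplies the number of observations needed for a given accuracy, and a separate line of work asks whether it can be removed. On the real line the answer is yes: the radius $(1+o(1))r_\delta$ was obtained by Catoni \cite{Cat} for known variance and by Lee and Valiant \cite{LV1} for unknown variance. In $\bR^d$, each of the three terms has been studied on its own.

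\emph{The confidence term.} Intersecting the one-dimensional confidence intervals of \cite{CG} loses Jung's factor $\sqrt{2d/(d+1)}$. Gupta, Hopkins and Price \cite{GHP} showed that this factor can be slightly reduced. Very recently, Lee, Mathashery, Valiant and Wang \cite{LMVW} reached $(1+o(1))r_\delta$ when $d^2\log\log(1/\delta)=o(\log(1/\delta))$; we rely on the account of their work in \cite{Rub}. Rubtsov \cite{Rub} extended this to $d=o(\log(1/\delta))$, with a running time $\tilde O(Nd+d^{\omega}\log(1/\delta))$, where $\omega$ is an exponent of matrix multiplication. Both results concern uncorrupted i.i.d.\ data, restrict the ambient dimension rather than the effective rank, and use a scalar inequality checked by computer.

\emph{The trace term.} Lee and Valiant \cite{LV2} obtained $(1+o(1))\rtr$ for uncorrupted data when $\mathbf r(\Sigma)\gg\log^2(1/\delta)$. The trace term already dominates when $\mathbf r(\Sigma)\gg\log(1/\delta)$.

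\emph{The contamination term.} In the limit of infinitely many observations and of a small proportion $k/N$, the best constant in front of $\sqrt{\norm{\Sigma}_{op}k/N}$ is $2\sqrt{d/(d+1)}$ \cite{GHP}. The estimator used there combines one-dimensional estimates in all directions.

In this paper we obtain the three sharp dimension-free constants with a single algorithm, each in the whole range where its term dominates, and within the running time of Theorem~\ref{theo:DL}. We work in the following model.

\begin{Assumption}\label{assum}
The clean data $X_1^*,\ldots,X_N^*\in\bR^d$ are independent, with mean $\mu$ and $\E(X_i^*-\mu)(X_i^*-\mu)^\top\preceq\Sigma$ for an unknown matrix $\Sigma$. We observe $X_1,\ldots,X_N$, where $X_i=X_i^*$ for all $i$ outside a set $\cO$ of size at most $k$. The set $\cO$ and the vectors $(X_i)_{i\in\cO}$ may depend on the clean data.
\end{Assumption}

We put $c_\cO=1$ if the set $\cO$ is independent of the clean data, $c_\cO=2$ otherwise, and
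\begin{equation}\label{eq:rO}
r_\cO=c_\cO\sqrt{\frac{\norm{\Sigma}_{op}\,k}{N}}.
\end{equation}
The setting of Theorem~\ref{theo:DL} has $c_\cO=1$ (take $X_i^*=\mu$ for $i\in\cO$).

Section~\ref{sec:main} describes the estimator and states the main theorem. Section~\ref{sec:stat} contains the probabilistic arguments and the analysis of one step. Section~\ref{sec:trim} shows how to compute the weights used in a step. Section~\ref{sec:final} gives the full algorithm and completes the proof. Section~\ref{sec:lower} shows that the constants are optimal.

We write $[K]=\{1,\ldots,K\}$, and $C$ denotes an absolute constant which may change from line to line. Running times count operations on real numbers. The notation $\tilde O_\eta$ hides a factor polynomial in $1/\eta$ and $\log(Nd)$.

\section{Construction of the algorithm and main result}\label{sec:main}

We keep the architecture of \cite{DL}. The data are cut into $K$ blocks of size $\lfloor N/K\rfloor$, the leftover being discarded, and only the block means $\bar X_1,\ldots,\bar X_K$ are used afterwards. A current point $x$ starts at their coordinate-wise median and is improved a logarithmic number of times. The step is different from theirs. It is
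\begin{equation}\label{eq:step}
x^+=x+\sum_{j=1}^Kw_jZ_j,\qquad Z_j=\frac{\bar X_j-x}{K},
\end{equation}
with weights of the following kind. Here $\eps\in(0,1)$ is an accuracy parameter.

\begin{Definition}\label{def:trim}
Let $z_1,\ldots,z_K\in\bR^d$ and $b>0$. A pair $(w,\hat s)\in[0,1]^K\times[0,\infty)$ is a \emph{$b$-trimming} of these vectors if $\sum_jw_jz_jz_j^\top\preceq\hat s^2I_d$ and there is a matrix $M\succeq0$ such that
\begin{equation}\label{eq:trim}
w_j\geq\frac1{1+z_j^\top Mz_j}\ \mbox{ for all }j,\qquad\sum_j(1-w_j)=b,\qquad\hat s^2\Tr(M)=(1+\eps)b.
\end{equation}
If at most $b$ of the vectors are nonzero, we also call $w_j=\mathbf 1\{z_j=0\}$, $\hat s=0$ a (degenerate) $b$-trimming.
\end{Definition}

These conditions are a relaxed form of the optimality conditions for maximizing $\sum_j\log(1+z_j^\top Mz_j)$ over the matrices $M\succeq0$ of a given trace. The trace is tuned so that the total weight removed is $b$, which requires no knowledge of the scale of the data. We take $b\approx\frac13\log(1/\delta)$ when there are few outliers and $b\approx k$ when there are many. The value $\frac13\log(1/\delta)$ is due to Lee and Valiant \cite{LV1}. Its use with a fitted quadratic form appears in \cite{LMVW,Rub}, with the weights $(1-z^\top Mz)_+$. The rational weights in \eqref{eq:trim} have the form met in empirical likelihood \cite{Owen}. They lead to a deterministic inequality, Proposition~\ref{prop:det}, which can be proved by hand and which covers outliers.

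The steps \eqref{eq:step} give the sharp constants for $r_\delta$ and $r_\cO$. For $\rtr$ we add one last step, in which some of the longest $Z_j$ are first set to zero. Discarding long vectors is the method of \cite{LV2}. Here the cutoff is chosen from $\hat s$, so that it does no harm when one of the other terms dominates. Algorithm~\ref{algo} gives the details.

\begin{Theorem}\label{theo:main}
There is an absolute constant $C$ for which the following holds. Let $\eta\in(0,1]$, $\delta\in(0,1/2]$, $k\in\bN$, $u\in\bN^*$ and $n=k+\log(4/\delta)$. Suppose that Assumption~\ref{assum} holds and that $N\geq C\eta^{-9}n$. Denote by $r_{(1)}\geq r_{(2)}\geq r_{(3)}$ the numbers $\rtr,r_\delta,r_\cO$ of \eqref{eq:gauss} and \eqref{eq:rO} in decreasing order. Given the data and $(\eta,\delta,k,u)$, Algorithm~\ref{algo} runs in time $O(Nd)+\tilde O_\eta(nd\min(u,d))$ and, with probability at least $1-\delta-e^{-u}$, returns $\hat\mu$ such that
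\[
\norm{\hat\mu-\mu}_2\leq(1+\eta)\,r_{(1)}+C\eta^{-12}\,r_{(2)}.
\]
If $u\geq d$, the algorithm is deterministic and the probability is at least $1-\delta$.
\end{Theorem}

For $\eta=1$ this is Theorem~\ref{theo:DL}, up to the values of the absolute constants. For small $\eta$, the error is at most $(1+2\eta)r_{(1)}$ as soon as $r_{(1)}\geq C\eta^{-13}r_{(2)}$. The table lists the three ranges, all under the condition $N\gg n$.

\begin{center}
\begin{tabular}{c|l|l}
radius & earlier work & Theorem~\ref{theo:main}\\ \hline
$r_\delta$ & $k=0$ and $d\ll\log(1/\delta)$ \cite{Rub} & $\mathbf r(\Sigma)+k\ll\log(1/\delta)$\\
$\rtr$ & $k=0$ and $\log^2(1/\delta)\ll\mathbf r(\Sigma)$ \cite{LV2} & $\log(1/\delta)+k\ll\mathbf r(\Sigma)$\\
$r_\cO$ & infinite sample limit \cite{GHP} & $\mathbf r(\Sigma)+\log(1/\delta)\ll k$
\end{tabular}
\end{center}

The conditions relating $\mathbf r(\Sigma)$ to $\log(1/\delta)$ cannot be relaxed in general. Indeed, for $\Sigma=I_d$ and $d\asymp\log(1/\delta)\to\infty$, the optimal radius for Gaussian data exceeds both $\rtr$ and $r_\delta$ by a constant factor (see \cite[Section~7]{Rub}).

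\begin{Remark}[Running time]
For fixed $\eta$, the time is nearly linear in the same cases as in \cite{DL}: when $u$ is constant, and when $u=\lceil\log(1/\delta)\rceil$ and $un=O(N)$. The deterministic version costs $O(Nd)+\tilde O_\eta(nd^2)$ with ordinary matrix products. If $u\leq n$, fast matrix multiplication replaces the factor $\min(u,d)$ in the theorem by $\min(u,d)^{\omega-2}$; see the end of Section~\ref{sec:trim}.
\end{Remark}

\begin{Remark}[What remains open]
When the two largest terms are comparable, Theorem~\ref{theo:main} gives the optimal rate but does not identify the optimal constant. In particular, we do not prove the bound $(1+\eta)(\rtr+r_\delta)$ for $\mathbf r(\Sigma)\asymp\log(1/\delta)$. The powers of $\eta$ are not optimized, and the remainder term of \cite{Rub} is smaller than ours in the range where it applies.
\end{Remark}

\section{Proof of the statistical performance of one step}\label{sec:stat}

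We set $\eps=\eta/C_0$, where $C_0$ is a large absolute constant. Thus $\eps$ may be assumed smaller than any given absolute constant; in the proofs, the constants $C$ do not depend on $C_0$. The parameters of the algorithm are
\begin{equation}\label{eq:param}
\begin{gathered}
t=\log(4/\delta),\qquad n=t+k,\qquad K=\lceil\eps^{-8}n\rceil,\qquad D=t+\eps^2n,\qquad g=\lceil D/12\rceil,\\
b=\begin{cases}k+4g+1/2&\mbox{if }k\leq t,\\ k+24g+1/2&\mbox{if }k>t,\end{cases}\qquad\qquad b'=b+\min(k,g)+\lceil\eps^2n\rceil.
\end{gathered}
\end{equation}
Note that $n/3\leq b\leq b'\leq Cn$ and $12g\geq\max(t,\eps^2n)$. The hypothesis on $N$ ensures that $N\geq K/\eps$.

Let $\bar X_j^*$ be the block means of the clean data, and put
\[
Y_j=\frac{\bar X_j^*-\mu}{K},\qquad S=\frac{\Sigma}{K\lfloor N/K\rfloor},\qquad\sigma^2=\norm{S}_{op},\qquad\tau=\Tr(S).
\]
The $Y_j$ are independent and centered, $\E Y_jY_j^\top\preceq S/K$, and $S\preceq\Sigma/((1-\eps)N)$. We may assume $\sigma>0$, since the algorithm does not depend on $\Sigma$ and the case $\Sigma=0$ follows by a limit. Let $\cK$ be the set of blocks that do not meet $\cO$, so that $|\cK^c|\leq k$. If $c_\cO=2$ we put $\cG_0=[K]$. If $c_\cO=1$ we condition on $\cO$ and put $\cG_0=\cK$. In both cases $\cG_0$ is deterministic.

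Let $\Phi(y)=y-1-\log y$ for $y>0$. We will use the elementary bounds
\begin{equation}\label{eq:Phi}
\Phi(y)\geq(\sqrt y-1)^2\qquad\mbox{and}\qquad\Phi(y)\geq\frac{(y-1)^2}{2\max(1,y)}.
\end{equation}
The next definition describes a measure which is close to a given family of vectors in relative entropy and has a small second moment.

\begin{Definition}
A \emph{$(D,s)$-model} of a family $(z_j)_{j\in\cG}$ consists of numbers $\ell_j>0$, $j\in\cG$, and a finitely supported nonnegative measure $\pi$ on $\bR^d$, of total mass $|\pi|$, such that
\[
\sum_{j\in\cG}\Phi(\ell_j)+|\pi|\leq D\qquad\mbox{and}\qquad\sum_{j\in\cG}\ell_jz_jz_j^\top+\int zz^\top d\pi(z)\preceq s^2I_d.
\]
The two left-hand sides are the \emph{cost} and the \emph{scatter} of $(\ell,\pi)$. Its \emph{mean} is $\sum_{j\in\cG}\ell_jz_j+\int z\,d\pi(z)$.
\end{Definition}

The randomness of the data enters the proof only through the following event.

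\begin{Proposition}\label{prop:event}
With probability at least $1-\delta$, the event $\cE$ defined by the four properties below holds.
\begin{itemize}
\item[(E1)] $(Y_j)_{j\in\cG_0}$ has a $(D,s)$-model with mean $0$, where $s^2=(1+\eps)\big(\sigma^2+6\tau/(\eps^3n)\big)$.
\item[(E2)] There is $\cH\subset[K]$ with $|\cH^c|\leq g$ such that, for $\kappa=\eps^{-13}$,
\[
\sum_{j\in\cH}\frac{Y_jY_j^\top}{\norm{Y_j}_2^2+\kappa\sigma^2}\preceq(1+2\eps)I_d.
\]
\item[(E3)] At most $g$ indices $j$ satisfy $\norm{Y_j}_2>\rho_*$, where $\rho_*^2=e^{13}\tau/g$.
\item[(E4)] $\sum_{j\in[K]}\min(\norm{Y_j}_2^2,\eps^2\tau/n)\leq(1+2\eps)\tau$.
\end{itemize}
\end{Proposition}

Property (E1) is responsible for the constants of $r_\delta$ and $r_\cO$. Property (E2) says that most block means behave like orthogonal vectors, and is responsible for the constant of $\rtr$. We first prove a dual form of (E1). The proof uses Gaussian changes of measure as in \cite{CG}. It passes from vectors to matrices by Gaussian averaging, as is done with one Gaussian vector in \cite{DL} and with several in \cite{Rub}.

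\begin{Lemma}\label{lem:poly}
With probability at least $1-e^{-t}$, every polynomial $P(z)=1+2\inr{\lambda,z}+z^\top Qz$, with $Q$ symmetric, which is nonnegative on $\bR^d$ satisfies
\[
\sum_{j\in\cG_0}\log P(Y_j)\leq t+\eps^2n/2+s^2\Tr(Q).
\]
\end{Lemma}

\begin{proof}
Let $p=2+\lceil2/\eps\rceil$ and $\beta=12\tau/(\eps^3n)$. Then $p/(p-2)\leq1+\eps$, $(p+1)\tau/\beta\leq\eps^2n/2$ and $s^2=(1+\eps)(\sigma^2+\beta/2)$. Let $e_1$ be the first basis vector of $\bR^{p+1}$. For $H\in\bR^{(p+1)\times d}$ define
\[
W(H)=\exp\big(-\Tr(HSH^\top)\big)\prod_{j\in\cG_0}\norm{e_1+HY_j}_2^2.
\]
Since $\E\norm{e_1+HY_j}_2^2\leq1+\Tr(HSH^\top)/K$, we have $\E W(H)\leq1$. Let $\Xi$ be a $(p+1)\times d$ matrix with independent $\cN(0,1/\beta)$ entries. By Markov's inequality, $\E_\Xi W(\Xi)\leq e^t$ with probability at least $1-e^{-t}$. We work on this event.

For every $H$, the relative entropy of the law of $H+\Xi$ with respect to that of $\Xi$ is $\beta\norm{H}_F^2/2$. Jensen's inequality therefore gives $\E_\Xi\log W(H+\Xi)\leq t+\beta\norm H_F^2/2$. The vector $\Xi Y_j$ has a rotation invariant law and $\log\norm{\cdot}_2$ is subharmonic on $\bR^{p+1}$, so $\E_\Xi\log\norm{e_1+HY_j+\Xi Y_j}_2\geq\log\norm{e_1+HY_j}_2$. Hence, for all $H$,
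\begin{equation}\label{eq:allH}
\sum_{j\in\cG_0}\log\norm{e_1+HY_j}_2^2\leq t+\frac{(p+1)\tau}{\beta}+\Big(\sigma^2+\frac\beta2\Big)\norm H_F^2.
\end{equation}

If $P\geq0$, the discriminant of $P$ on each line through the origin shows that $Q'=Q-\lambda\lambda^\top\succeq0$. Take $H$ with first row $\lambda^\top$ and with $p$ further independent rows of law $\cN(0,Q'/(p-2))$. Then $\E\norm H_F^2\leq(1+\eps)\Tr(Q)$. For fixed $z$, the variable $\norm{e_1+Hz}_2^2$ has the law of $(1+\inr{\lambda,z})^2+z^\top Q'z/\xi$, where $\xi=(p-2)/\chi_p^2$ has mean $1$. For $A,B\geq0$ the function $\xi\mapsto\log(A+B/\xi)$ is convex, so $\E_H\log\norm{e_1+Hz}_2^2\geq\log P(z)$. Averaging \eqref{eq:allH} over $H$ ends the proof.
\end{proof}

We will use the following tail bound twice. Consider a finite sequence of events adapted to a filtration, and let $\Pi$ be the sum of their conditional probabilities given the past. If $R$ of them occur, then $\E\exp(13R-e^{13}\Pi)\leq1$ by successive conditioning. Consequently,
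\begin{equation}\label{eq:tail}
\Pi\leq e^{-13}g\ \mbox{ a.s.}\qquad\Longrightarrow\qquad\bP[R>g]\leq e^{-12g}\leq e^{-t}.
\end{equation}
The next proof is a variant of the barrier method of \cite{BSS}, which was applied to random vectors in \cite{SV}.

\begin{Lemma}\label{lem:gram}
Property (E2) holds with probability at least $1-e^{-t}$.
\end{Lemma}

\begin{proof}
Let $V_j=Y_j/(\norm{Y_j}_2^2+\kappa\sigma^2)^{1/2}$. Then $\norm{V_j}_2\leq1$ and $\E V_jV_j^\top\preceq I_d/(\kappa K)$. Let $U_j=1+\eps+j\eps/K$, and for $0\preceq A\prec UI_d$ let $\Psi(U,A)=-\log\det(I_d-A/U)\geq0$. Starting from $A_0=0$, we build matrices $0\preceq A_j\prec U_jI_d$. Put
\[
R_j=(U_jI_d-A_{j-1})^{-1}-U_j^{-1}I_d\succeq0.
\]
If $V_j^\top R_jV_j\leq\eps/4$, we accept $j$ and set $A_j=A_{j-1}+V_jV_j^\top$. Otherwise $A_j=A_{j-1}$. For an accepted index,
\[
V_j^\top(U_jI_d-A_{j-1})^{-1}V_j\leq\frac1{1+\eps}+\frac\eps4\leq1-\frac\eps4.
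\]
So in both cases $A_j\prec U_jI_d$, and the matrix determinant lemma gives $\Psi(U_j,A_j)\leq\Psi(U_j,A_{j-1})+\log(4/\eps)$. Moreover, $-\partial_U\Psi(U,A)=\Tr\big((UI_d-A)^{-1}-U^{-1}I_d\big)$ is nonincreasing in $U$. Therefore
\[
\Psi(U_j,A_{j-1})\leq\Psi(U_{j-1},A_{j-1})-\frac\eps K\Tr(R_j).
\]
Summing over $j$ yields $\sum_j\Tr(R_j)\leq K^2\eps^{-1}\log(4/\eps)$ for every realization. Given $V_1,\ldots,V_{j-1}$, the index $j$ is rejected with probability at most $4\Tr(R_j)/(\eps\kappa K)$, by Markov's inequality. Since $K\leq24\eps^{-10}g$, these probabilities add up to at most $96\,\eps\log(4/\eps)\,g\leq e^{-13}g$. We apply \eqref{eq:tail} and take for $\cH$ the set of accepted indices.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:event}]
We show that each property fails with probability at most $e^{-t}=\delta/4$. For (E2) this is Lemma~\ref{lem:gram}. For (E3) it follows from \eqref{eq:tail}, because $\sum_j\bP[\norm{Y_j}_2>\rho_*]\leq\tau/\rho_*^2$. For (E4), let $a=\eps^2\tau/n$ and $\xi_j=\min(\norm{Y_j}_2^2,a)$. By convexity, $e^{\eps\xi_j/a}\leq1+(e^\eps-1)\xi_j/a$. So, with probability at least $1-e^{-t}$,
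\[
\sum_j\xi_j\leq\frac{e^\eps-1}{\eps}\tau+\frac{at}{\eps}\leq(1+2\eps)\tau.
\]

It remains to deduce (E1) from the conclusion of Lemma~\ref{lem:poly}. As in \cite{DKP,HLZ}, the weights come from duality. Consider the triples $(D',\nu,S')$ for which some pair $(\ell,\pi)$ has cost at most $D'$, mean $\nu$ and scatter at most $S'$. They form a convex subset of a finite-dimensional space. If $(D,0,s^2I_d)$ is not in this set, there is a nonzero triple $(\alpha,\lambda,Q)$, with $Q$ symmetric, such that
\[
\alpha D'+2\inr{\lambda,\nu}+\Tr(QS')\geq\alpha D+s^2\Tr(Q)
\]
on the whole set. Letting $D'$ or $S'$ grow shows that $\alpha\geq0$ and $Q\succeq0$. Adding to $\pi$ a large atom at $z$ shows that $P(z)=\alpha+2\inr{\lambda,z}+z^\top Qz\geq0$ for all $z$. If $\alpha=0$, this forces $\lambda=0$. Taking $\pi=0$ and $\ell\to0$ then forces $Q=0$, which is excluded. So we may assume $\alpha=1$. We take $\pi=0$ and minimize over $\ell$. Since $\inf_{\ell>0}[\Phi(\ell)+\ell(y-1)]=\log y$ for $y\geq0$, we get $\sum_{j\in\cG_0}\log P(Y_j)\geq D+s^2\Tr(Q)$. This contradicts Lemma~\ref{lem:poly}.
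\end{proof}

We now show that a trimmed sum is close to the mean of every model. The statement is deterministic, and in it $b,D,s>0$ and $k\geq0$ are arbitrary. For $k=0$ and $b=D/3$, the bound is $\sqrt{1+\eps}\,s\sqrt{2D}$, which has the Gaussian constant.

\begin{Proposition}\label{prop:det}
Let $(w,\hat s)$ be a $b$-trimming of $z_1,\ldots,z_K$. Let $\cG\subset[K]$ with $|\cG^c|\leq k$, and suppose that $(z_j)_{j\in\cG}$ has a $(D,s)$-model with mean $\nu$. Then
\[
\Norm{\sum_{j=1}^Kw_jz_j-\nu}_2\leq\sqrt{1+\eps}\,s\times\begin{cases}\sqrt{6b}+5\sqrt k&\mbox{if }b\geq k+D/3,\\ \sqrt b+\sqrt{2D}&\mbox{if }b\geq k+2D.\end{cases}
\]
\end{Proposition}

The proof uses a few facts on the functions
\[
\phi(v)=\Phi(e^v)=e^v-1-v,\qquad\Theta(y)=\frac{(y-1)^2}{2\Phi(y)},\qquad R(a)=\frac{e^a}{\Theta(e^a)}=\frac{\phi(a)}{\cosh a-1},
\]
extended by continuity with $\Theta(1)=R(0)=1$.

\begin{Lemma}\label{lem:scalar}
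\begin{itemize}
\item[(i)] $\Theta$ is concave on $(0,\infty)$, and each of its tangents $y\mapsto\alpha+\beta y$ has $\alpha\geq0$ and $\beta\geq1/2$.
\item[(ii)] If $a\leq0$, then $3+a\leq3R(a)$.
\item[(iii)] If $a>0$, there are $\gamma\in(0,1)$ and $f:\bR\to\bR$ such that $\phi\circ f\leq\gamma\phi$, the function $v\mapsto v-f(v)$ is concave and nondecreasing, and $3+a-f(a)\leq3(1-\gamma)R(a)$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) A direct integration gives
\[
\frac1{\Theta(y)}=\int_0^1\frac{2\theta\,d\theta}{1-\theta+\theta y}.
\]
Thus $\Theta$ is a harmonic mean of positive affine functions, and so it is concave. A tangent lies above $\Theta$, which is positive and satisfies $\Theta(y)/y\to1/2$ as $y\to\infty$. This gives $\alpha\geq0$ and $\beta\geq1/2$. The same formula shows that $R$ is increasing.

(ii) We have $R(a)=1+(\sinh a-a)/(\cosh a-1)$. So the claim is $3(\sinh v-v)\leq v(\cosh v-1)$ for $v=-a\geq0$, which holds term by term in the power series.

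(iii) Let $c=(\cosh a-1)/3$, $\xi=\log(1+c)\in(0,a)$ and $\gamma=\phi(\xi)/\phi(a)$. For $v\geq0$, let $f(v)\in[0,v]$ solve $\phi(f(v))=\gamma\phi(v)$. For $v<0$, let $f(v)=0$. Then $f(a)=\xi$ and $\phi\circ f\leq\gamma\phi$. For $v>0$ we have $f'=\gamma\phi'(v)/\phi'(f)>0$. Since $\phi\phi''/(\phi')^2=R/2$, it follows that
\[
(\log f')'(v)=\frac{\phi'(v)}{2\phi(v)}\big(R(v)-R(f(v))\big)\geq0.
\]
Hence $f$ is convex on $\bR$. Its slope is at most $1$, because $f(v)\leq v$ for all $v\geq0$. So $v-f(v)$ is concave and nondecreasing.

We have $3(1-\gamma)R(a)=(\phi(a)-\phi(\xi))/c$, where $\phi(a)=3c+\sinh a-a$ and $\phi(\xi)=c-\xi$. The last claim is therefore
\[
c(a-\xi)+c-\xi\leq\sinh a-a.
\]
Both sides vanish at $a=0$, and their derivatives in $a$ are $c'(a-\xi)+c$ and $3c$. It suffices to show that $a-\xi\leq2c/c'=2\tanh(a/2)$. Again both sides vanish at $0$. Their derivatives satisfy
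\[
\frac{2+e^{-a}}{2+\cosh a}\leq\frac2{1+\cosh a},
\]
because this is equivalent to $e^{-a}(1+\cosh a)\leq2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
Let $(\ell,\pi)$ be the model.

\emph{The degenerate case.} Here $\sum_jw_jz_j=0$. By the Cauchy--Schwarz inequality, $\norm\nu_2^2\leq s^2L$, where $L=|\pi|+\sum_{j\in\cG,\,z_j\neq0}\ell_j$. This sum has at most $b$ terms. The inequality $\Phi(\ell/6)\geq0$ reads $\frac56\ell\leq\Phi(\ell)+\log6$, so $L\leq\frac65(D+b\log6)\leq6b$ when $D\leq3b$. The first bound in \eqref{eq:Phi} and the triangle inequality give $\sqrt L\leq\sqrt b+\sqrt D$. Both claims follow.

From now on \eqref{eq:trim} holds. Put
\[
W=\sum_{j\notin\cG}w_j\leq k,\qquad m=\sum_{j\in\cG}(1-w_j),\qquad\mbox{so that}\qquad0<b-k+W\leq m\leq b.
\]
Define $a\in\bR$ by $e^am=s^2\Tr(M)$. From \eqref{eq:trim} and the bound on the scatter,
\begin{equation}\label{eq:key}
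\sum_{j\in\cG}\ell_j\Big(\frac1{w_j}-1\Big)\leq\sum_{j\in\cG}\ell_jz_j^\top Mz_j\leq e^am,\qquad e^am\hat s^2=(1+\eps)bs^2,\qquad s^2\leq e^a\hat s^2.
\end{equation}

\emph{The first bound.} Here $D\leq3m$. For $j\in\cG$ let $y_j=\ell_j/w_j$ and $v_j=\log y_j$, and let
\[
E=\sum_{j\in\cG}w_j\Phi(y_j)+|\pi|\geq0.
\]
The numbers $(1-w_j)/m$ form a probability on $\cG$. By \eqref{eq:key} the average of the $y_j$ under this probability is at most $e^a$, so the average of the $v_j$ is at most $a$. The identity $w_j\Phi(y_j)=\Phi(\ell_j)+(1-w_j)v_j-\Phi(w_j)$ gives
\begin{equation}\label{eq:E}
E\leq3m+\sum_{j\in\cG}\big[(1-w_j)v_j-\Phi(w_j)\big]\leq m(3+a).
\end{equation}
In particular $a\geq-3$.

We claim that $E\leq3mR(a)$. For $a\leq0$, this follows from \eqref{eq:E} and Lemma~\ref{lem:scalar}(ii). For $a>0$, take $\gamma$ and $f$ from Lemma~\ref{lem:scalar}(iii). The inequality $\Phi(w_je^{f(v_j)})\geq0$ can be rewritten as the first inequality in
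\[
(1-w_j)f(v_j)-\Phi(w_j)\leq w_j\phi(f(v_j))\leq\gamma w_j\Phi(y_j).
\]
We insert this in the first inequality of \eqref{eq:E} and apply Jensen's inequality to $v-f(v)$:
\[
(1-\gamma)E\leq3m+\sum_{j\in\cG}(1-w_j)(v_j-f(v_j))\leq m(3+a-f(a))\leq3m(1-\gamma)R(a).
\]
This proves the claim.

Let $\alpha+\beta y$ be the tangent to $\Theta$ at $e^a$. By Lemma~\ref{lem:scalar}(i), $(1-y)^2/(\alpha+\beta y)\leq2\Phi(y)$ and $1/\beta\leq2$. For every unit vector $\zeta$, the Cauchy--Schwarz inequality gives
\begin{align*}
\Big\langle\zeta,\sum_{j\in\cG}w_jz_j-\nu\Big\rangle^2&=\Big(\sum_{j\in\cG}w_j(1-y_j)\inr{\zeta,z_j}-\int\inr{\zeta,z}d\pi\Big)^2\\
&\leq\Big(\sum_{j\in\cG}\frac{w_j(1-y_j)^2}{\alpha+\beta y_j}+\frac{|\pi|}\beta\Big)\Big(\sum_{j\in\cG}(\alpha w_j+\beta\ell_j)\inr{\zeta,z_j}^2+\beta\int\inr{\zeta,z}^2d\pi\Big)\\
&\leq2E(\alpha\hat s^2+\beta s^2)\leq2E\,\Theta(e^a)\hat s^2\leq6me^a\hat s^2=6(1+\eps)bs^2.
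\end{align*}
For the other indices we use $W/m\leq W/(b-k+W)\leq k/b$ and $a\geq-3$:
\[
\Norm{\sum_{j\notin\cG}w_jz_j}_2^2\leq W\hat s^2=\frac Wme^{-a}(1+\eps)bs^2\leq e^3(1+\eps)ks^2.
\]
Since $e^3\leq25$, the first bound follows.

\emph{The second bound.} Here $m\geq2D+W$. Let $\ell_j'=\min(\ell_j,1)$ on $\cG$ and $\ell_j'=0$ elsewhere. By \eqref{eq:Phi} and \eqref{eq:key},
\[
\sum_{j=1}^K\frac{(w_j-\ell_j')^2}{w_j}=W+\sum_{j\in\cG}\Big[(1-\ell_j')^2-(1-w_j)+(\ell_j')^2\Big(\frac1{w_j}-1\Big)\Big]\leq W+2D-m+e^am\leq e^am.
\]
By the Cauchy--Schwarz inequality, $\norm{\sum_j(w_j-\ell_j')z_j}_2^2\leq e^am\hat s^2=(1+\eps)bs^2$. In the same way,
\[
\Norm{\nu-\sum_j\ell_j'z_j}_2^2\leq s^2\Big(\sum_{j\in\cG}\frac{(\ell_j-1)_+^2}{\ell_j}+|\pi|\Big)\leq2Ds^2.
\]
The triangle inequality ends the proof.
\end{proof}

We return to the parameters \eqref{eq:param} and to the number $s$ of (E1), and analyze the step \eqref{eq:step}. Let
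\[
\Gamma=\sqrt{(c_\cO-1)k+\min(k,g)}+\begin{cases}\sqrt{6b'}+5\sqrt{2k}&\mbox{if }k\leq t,\\ \sqrt{b'}+\sqrt{2D}&\mbox{if }k>t,\end{cases}\qquad\qquad r_*=\sqrt{1+\eps}\,s\,\Gamma.
\]
If $k\leq t$ then $6b'\leq2t+C(k+\eps^2n+1)$. If $k>t$ then $b'\leq k+CD$ and $g\leq CD$. In both cases,
\begin{equation}\label{eq:Gamma}
\begin{gathered}
\Gamma\leq\max(\sqrt{2t},c_\cO\sqrt k)+C\big(\sqrt{\min(k,t)}+\eps\sqrt n+1\big)\leq C\sqrt n,\\
r_*\leq(1+\eps)\sigma\Gamma+C\eps^{-3/2}\sqrt\tau.
\end{gathered}
\end{equation}

\begin{Proposition}\label{prop:step}
On the event $\cE$, the following holds for every $x\in\bR^d$, with $Z_j=(\bar X_j-x)/K$. Suppose either that $\cL=\emptyset$ and $(w,\hat s)$ is a $b$-trimming of $(Z_j)_j$, or that $|\cL\cap\cK|\leq\min(k,g)$ and $(w,\hat s)$ is a $b'$-trimming of $(Z_j\mathbf 1\{j\notin\cL\})_j$. Then
\[
\Norm{x+\sum_{j\notin\cL}w_jZ_j-\mu}_2\leq r_*+\eps\norm{x-\mu}_2.
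\]
\end{Proposition}

\begin{proof}
Let $\cG=\cK\setminus\cL$ and $h=(\mu-x)/K$, so that $Z_j=Y_j+h$ on $\cG$. We turn the model $(\ell,\pi)$ of (E1) into a model of $(Z_j)_{j\in\cG}$.

First we remove the indices $j\in\cG_0\setminus\cG$. There are at most $(c_\cO-1)k+\min(k,g)$ of them. For each one with $\ell_j\neq1$, we add to $\pi$ an atom of mass $(\sqrt{\ell_j}-1)^2$ at the point $\sqrt{\ell_j}\,Y_j/(\sqrt{\ell_j}-1)$. The cost does not increase, by \eqref{eq:Phi}, and neither does the scatter. We obtain a $(D,s)$-model of $(Y_j)_{j\in\cG}$ with mean
\[
\nu=-\sum_{j\in\cG_0\setminus\cG}\sqrt{\ell_j}\,Y_j,\qquad\norm\nu_2\leq s\sqrt{|\cG_0\setminus\cG|}.
\]

Next let $L=\sum_{j\in\cG}\ell_j$. By Minkowski's inequality, the same weights and measure form a $(D,s+\sqrt L\norm h_2)$-model of $(Z_j)_{j\in\cG}$, with mean $\nu+Lh$. By \eqref{eq:Phi}, $|\sqrt L-\sqrt K|\leq\sqrt{D+2k}$. Hence $L\leq CK$ and $|L-K|\leq C\sqrt{nK}$.

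We have $|\cG^c|\leq2k$. The removed weight, $b$ or $b'$, exceeds $|\cG^c|$ by at least $D/3$ if $k\leq t$, and by at least $2D$ if $k>t$. Proposition~\ref{prop:det} therefore gives
\[
\Norm{\sum_{j\notin\cL}w_jZ_j-Kh}_2\leq r_*+C\sqrt{nK}\norm h_2\leq r_*+C\eps^4\norm{x-\mu}_2.
\]
This is the claim, since $Kh=\mu-x$ and $C\eps^4\leq\eps$.
\end{proof}

\section{Computing a trimming}\label{sec:trim}

This section makes no assumption on the input vectors.

\begin{Theorem}\label{theo:trim}
Let $z_1,\ldots,z_K\in\bR^d$, $\eps\in(0,1)$, $u\geq1$, and $b\in\bN+1/2$ with $b<K$. There is a procedure {\normalfont\texttt{Trim}} which returns a $b$-trimming of these vectors with probability at least $1-e^{-u}$, in time
\[
Kd\min(u,d)\cdot{\rm poly}\big(K/b,1/\eps,\log(2Kd)\big).
\]
If $u\geq d$, it is deterministic and always succeeds.
\end{Theorem}

We use matrix multiplicative weights with a random sketch \cite{AK}. The operator norm is first reduced in phases, as in \cite{DHL}. The trace of $M$ is then searched in an interval given by an order statistic, as in \cite{Rub}. Write
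\[
w_j(M)=\frac1{1+z_j^\top Mz_j},\qquad F(w)=\sum_jw_jz_jz_j^\top,\qquad m(w)=\sum_j(1-w_j).
\]
Each map $M\mapsto w_j(M)$ is convex and nonincreasing on the positive semidefinite cone. Inequalities between weight vectors are coordinate-wise. A matrix $M$ is stored only through $\Tr(M)$ and the $K$ numbers $z_j^\top Mz_j$.

A \emph{round} takes as input a matrix $M_0\succeq0$, a number $\Lambda\geq\norm{F(w(M_0))}_{op}$, and parameters $\theta>0$ and $\alpha\in(0,1/4]$. Let $T=\lceil\alpha^{-2}\log(2d)\rceil$. For $i=1,\ldots,T$, define
\[
A_i=\frac\alpha\Lambda\sum_{l<i}F(w^l),\qquad U_i=\frac{e^{A_i}}{\Tr(e^{A_i})},\qquad w^i=w(M_0+\theta\tilde U_i),
\]
where $\tilde U_i$ is any matrix such that
\begin{equation}\label{eq:sketch}
\tilde U_i\succeq0,\qquad\Tr(\tilde U_i)=1,\qquad z_j^\top U_iz_j\leq(1+\alpha)z_j^\top\tilde U_iz_j\ \mbox{ for all }j.
\end{equation}
The round returns $w=T^{-1}\sum_iw^i$ and $M=M_0+\theta T^{-1}\sum_i\tilde U_i$.

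\begin{Lemma}\label{lem:round}
The output of a round satisfies $\Tr(M)=\Tr(M_0)+\theta$, $w(M)\leq w\leq w(M_0)$ and
\[
\norm{F(w)}_{op}\leq(1+\alpha)^2\,m(w)/\theta+\alpha\Lambda.
\]
\end{Lemma}

\begin{proof}
The bounds on $w$ follow from convexity and monotonicity. Let $F_i=F(w^i)$. Since $0\preceq F_i\preceq\Lambda I_d$, we have $e^{\alpha F_i/\Lambda}\preceq I_d+\alpha(1+\alpha)F_i/\Lambda$. The Golden--Thompson inequality then gives
\[
\log\Tr(e^{A_{i+1}})\leq\log\Tr(e^{A_i})+\alpha(1+\alpha)\Tr(U_iF_i)/\Lambda.
\]
We sum over $i$ and use $A_{T+1}=\alpha TF(w)/\Lambda$ to get
\[
\norm{F(w)}_{op}\leq\frac{\Lambda\log d}{\alpha T}+\frac{1+\alpha}T\sum_i\Tr(U_iF_i).
\]
Finally, \eqref{eq:sketch} gives $\theta\Tr(U_iF_i)\leq(1+\alpha)\sum_jw_j^i\,\theta z_j^\top\tilde U_iz_j\leq(1+\alpha)m(w^i)$.
\end{proof}

From now on, $J=\lceil\log_2(2d)\rceil$ and $\alpha=\eps^2b/(320K(J+1))$.

\begin{Lemma}\label{lem:theta}
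Let $\theta>0$ and $\theta'=\eps\theta/(8(J+1))$. In $J+1$ rounds one obtains $(w,M)$ such that
\[
\Tr(M)=(1+\eps/8)\theta,\qquad w(M)\leq w\leq w(\theta'I_d/d),\qquad\theta\norm{F(w)}_{op}\leq(1+\eps/8)m(w)+\eps b/8.
\]
\end{Lemma}

\begin{proof}
Start from $M_0=\theta'I_d/d$, for which $\Lambda_0=Kd/\theta'$ is a valid bound. Run $J$ rounds with parameter $\theta'$, each starting from the matrix returned by the previous one. By Lemma~\ref{lem:round} and $m(w)\leq K$, the number $\Lambda_i=2K/\theta'+\Lambda_{i-1}/2$ is a valid bound after round $i$. We reach a matrix of trace $\eps\theta/8$ with the bound $\Lambda_J\leq5K/\theta'$. Run one more round with parameter $\theta$. The claim follows from Lemma~\ref{lem:round}, since $(1+\alpha)^2\leq1+\eps/8$ and $\alpha\theta\Lambda_J\leq\eps b/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:trim}]
Let $\rho$ be the $(b+1/2)$-th largest of the norms $\norm{z_j}_2$. If $\rho=0$, we return the degenerate trimming. Otherwise we apply Lemma~\ref{lem:theta} to every $\theta$ in a geometric grid of ratio $1+\eps/8$. The grid starts at $1/(4K\rho^2)$ and stops as soon as $\theta'\rho^2/d\geq2b$, so it has $O(\eps^{-1}\log(2Kd/\eps))$ points. At the first and the last point we have, respectively,
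\[
m(w)\leq b-\frac12+K\rho^2\Tr(M)\leq b\qquad\mbox{and}\qquad m(w)\geq\Big(b+\frac12\Big)\frac{2b}{2b+1}=b.
\]
Hence there are consecutive points $\theta_1<\theta_2$ whose outputs have a convex combination $(w,M)$ with $m(w)=b$. By convexity, $w\geq w(M)$ and $\theta_1\norm{F(w)}_{op}\leq(1+\eps/4)b$. Since $\Tr(M)\leq(1+\eps/8)^2\theta_1$, we get $\Tr(M)\norm{F(w)}_{op}\leq(1+\eps)b$. So $w$ and $\hat s=((1+\eps)b/\Tr(M))^{1/2}$ form a $b$-trimming.

It remains to realize \eqref{eq:sketch}. We have $0\preceq A_i\preceq\alpha TI_d$. A Taylor polynomial $P$ of $e^{A_i/2}$, of degree $O(\alpha T+\log(1/\alpha))$, therefore satisfies $(1-\alpha/4)e^{A_i}\preceq P^2\preceq e^{A_i}$. Let $\Xi$ be a fresh $d\times p$ matrix of independent standard Gaussian variables, and set
\[
\tilde U_i=P\Xi\Xi^\top P/\norm{P\Xi}_F^2.
\]
Apply the tail bounds for $\chi^2_p$ variables to the $K$ vectors $Pz_j$ and the $d$ columns of $P$. Outside an event of probability $(K+d)e^{-\alpha^2p/C}$, they give
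\[
\norm{\Xi^\top Pz_j}_2^2\geq(1-\alpha/4)p\norm{Pz_j}_2^2\ \mbox{ for all }j,\qquad\norm{P\Xi}_F^2\leq(1+\alpha/4)p\Tr(P^2).
\]
This implies \eqref{eq:sketch}, because $(1+\alpha/4)/(1-\alpha/4)^2\leq1+\alpha$. Let $T'$ be the total number of iterations in all rounds. The choice $p=\lceil C\alpha^{-2}(u+\log(T'(K+d)))\rceil$ makes the total failure probability at most $e^{-u}$. If this $p$ is at least $d$, we use $\Xi=I_d$ instead, and then \eqref{eq:sketch} always holds.

Each $A_i$ is a weighted sum of the matrices $z_jz_j^\top$, so it is applied to a vector in time $O(Kd)$. Computing $P\Xi$ and the numbers $z_j^\top\tilde U_iz_j$ thus costs $O(Kd\min(p,d)\deg P)$. Multiplying by $T'$ gives the stated time.
\end{proof}

The dominant cost above comes from products of the $K\times d$ data matrix, or its transpose, with matrices having $\min(p,d)$ columns. When $u\leq K$, cutting these products into square blocks of side $\min(u,d)$ replaces the factor $\min(u,d)$ by $\min(u,d)^{\omega-2}$.

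\section{The final algorithm and its cost: proof of Theorem~\ref{theo:main}}\label{sec:final}

\begin{Algorithm}\label{algo}
The input is $X_1,\ldots,X_N$ and $(\eta,\delta,k,u)$. The parameters are those of \eqref{eq:param}, together with $q=\lceil\eps^{-5}n\rceil$. At every stage, $Z_j$ stands for $(\bar X_j-x)/K$ with the current value of $x$.
\begin{enumerate}
\item Compute $\bar X_1,\ldots,\bar X_K$ and let $x$ be their coordinate-wise median.
\item Repeat $\lceil\log_2(Kd)\rceil$ times: compute a $b$-trimming $(w,\hat s)$ of $(Z_j)_j$ and set $x\leftarrow x+\sum_jw_jZ_j$.
\item Compute a $b$-trimming $(w^0,s_0)$ of $(Z_j)_j$. Let $\rho$ be the maximum of $\eps^5s_0$ and the $(q+1)$-th largest of the norms $\norm{Z_j}_2$.
\item Let $\cL_0=\{j:\norm{Z_j}_2>\rho\}$, and let $\cL$ be $\cL_0$ without its first $\min(g,|\cL_0|)$ elements.
\item Compute a $b'$-trimming $(w,s_1)$ of $(Z_j\mathbf 1\{j\notin\cL\})_j$ and return $\hat\mu=x+\sum_{j\notin\cL}w_jZ_j$.
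\end{enumerate}
The trimmings are computed by \texttt{Trim}, with $u$ increased by the logarithm of the number of calls.
\end{Algorithm}

The scales $s_0$ and $s_1$ will be bounded by comparison with other weights.

\begin{Lemma}\label{lem:compare}
Let $(w,\hat s)$ be a $b$-trimming of $z_1,\ldots,z_K$, for any $b>0$. If $w'\in[0,1]^K$ satisfies $\sum_j(1-w_j')\leq b-a$ with $a>0$, then $\hat s^2\leq(2b/a)\norm{\sum_jw_j'z_jz_j^\top}_{op}$.
\end{Lemma}

\begin{proof}
The degenerate case is trivial. Otherwise $1-w_j\leq z_j^\top Mz_j$, so
\[
a\leq\sum_jw_j'(1-w_j)\leq\Tr(M)\Norm{\sum_jw_j'z_jz_j^\top}_{op},
\]
and $\Tr(M)\leq2b/\hat s^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Step~1 costs $O(Nd)$. There are $O(\log(Kd))$ calls to \texttt{Trim}, each with $K/b\leq C\eps^{-8}$. Theorem~\ref{theo:trim} gives the running time. It also shows that all calls succeed with probability at least $1-e^{-u}$, and surely if $u\geq d$. We assume from now on that they succeed and that $\cE$ holds.

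\emph{The descent.} By (E3), all but $k+g<K/2$ of the block means are within distance $K\rho_*$ of $\mu$. Their coordinate-wise median is thus within distance $\sqrt dK\rho_*$ of $\mu$. In the rest of the proof, $x$ is the point reached after step~2 and $h=(\mu-x)/K$. Iterating Proposition~\ref{prop:step} and using $\rho_*\leq C\sqrt\tau$ and \eqref{eq:Gamma}, we get
\begin{equation}\label{eq:x}
\norm{x-\mu}_2\leq(1+2\eps)r_*+C\sqrt\tau\leq C(\sigma\sqrt n+\eps^{-3/2}\sqrt\tau),\qquad K\norm h_2^2\leq C(\sigma^2+\eps^5\tau/n).
\end{equation}

\emph{The bound with sharp constants for $r_\delta$ and $r_\cO$.} Suppose first that $\rho\geq\rho_*+\norm h_2$. Then every $j\in\cL_0\cap\cK$ has $\norm{Y_j}_2>\rho_*$. By (E3), $|\cL_0\cap\cK|\leq g$, so $|\cL_0|\leq k+g$ and $|\cL|\leq k$. Hence $|\cL\cap\cK|\leq\min(k,g)$, and Proposition~\ref{prop:step} gives $\norm{\hat\mu-\mu}_2\leq r_*+\eps\norm{x-\mu}_2$.

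Suppose now that $\rho<\rho_*+\norm h_2$. Then $s_0\leq\eps^{-5}(\rho_*+\norm h_2)$. Lemma~\ref{lem:compare}, with $w'=w^0$ and $a=b'-b\geq\eps^2n$, gives $s_1\leq Cs_0/\eps$. We have $K\rho_*^2\leq C\eps^{-10}\tau$, and $K\norm h_2^2\leq C\tau$ because $\sigma^2\leq\tau$. Therefore
\[
\norm{\hat\mu-x}_2\leq\sqrt K\,s_1\leq C\eps^{-11}\sqrt\tau.
\]

In both cases, \eqref{eq:x} yields $\norm{\hat\mu-\mu}_2\leq(1+2\eps)r_*+C\eps^{-11}\sqrt\tau$. We now use \eqref{eq:Gamma}, together with $S\preceq\Sigma/((1-\eps)N)$, $\sqrt{2t}\leq\sqrt{2\log(1/\delta)}+2$ and $\sigma\leq\sqrt\tau$. This gives
\begin{equation}\label{eq:I}
\norm{\hat\mu-\mu}_2\leq(1+C\eps)\max(r_\delta,r_\cO)+C\min(r_\delta,r_\cO)+C\eps^{-11}\rtr.
\end{equation}

\emph{The bound with the sharp constant for $\rtr$.} Let $\cA=\cH\cap\cK$, so that $|\cA^c|\leq k+g$, and let $\Lambda=\eps^5\tau/n+\kappa\sigma^2$. By \eqref{eq:x}, $K\norm h_2^2\leq C\Lambda$. Since $Z_j=Y_j+h$ on $\cA$, property (E2) implies that, for every $\rho'\geq0$,
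\begin{equation}\label{eq:scatter}
\Norm{\sum_{j\in\cA,\ \norm{Y_j}_2\leq\rho'}Z_jZ_j^\top}_{op}\leq C\big((\rho')^2+\Lambda\big).
\end{equation}

We first bound $\rho$. The set $\{j\in\cA:\norm{Y_j}_2\leq\rho_*\}$ misses at most $k+2g\leq b-g$ indices. Lemma~\ref{lem:compare}, applied to its indicator, and \eqref{eq:scatter} give $s_0^2\leq C\eps^{-2}(\rho_*^2+\Lambda)$. As $\rho_*^2\leq C\eps^{-2}\tau/n$, we get $\eps^{10}s_0^2\leq C\Lambda$. Next, $4\tau/q\leq\eps^2\tau/n$, so by (E4) at most $q/2$ indices have $\norm{Y_j}_2^2>4\tau/q$. As $k\leq q/2$, the $(q+1)$-th largest of the $\norm{Z_j}_2$ is at most $2\sqrt{\tau/q}+\norm h_2$. Hence $\rho^2\leq C\Lambda$.

We then bound $s_1$. The set $\cA\setminus(\cL_0\setminus\cL)$ misses at most $k+2g\leq b'-g$ indices. Each of its elements either belongs to $\cL$, and then its vector is set to zero in step~5, or satisfies $\norm{Y_j}_2\leq\rho+\norm h_2$. Lemma~\ref{lem:compare} and \eqref{eq:scatter} give
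\begin{equation}\label{eq:s1}
s_1^2\leq C\eps^{-2}\Lambda=C\eps^3\tau/n+C\eps^{-2}\kappa\sigma^2.
\end{equation}

Let $v_j=w_j\mathbf 1\{j\notin\cL\}$, so that $\sum_jv_jZ_jZ_j^\top\preceq s_1^2I_d$. We decompose the error as
\[
\hat\mu-\mu=\sum_{j\in\cA}v_jY_j+\sum_{j\notin\cA}v_jZ_j-\Big(K-\sum_{j\in\cA}v_j\Big)h.
\]
The second term has norm at most $s_1\sqrt{k+g}$. Since $|\cL|\leq q$, the third has norm at most $(k+g+q+b')\norm h_2\leq C\eps^3\norm{x-\mu}_2$. By \eqref{eq:s1} and \eqref{eq:x}, both are at most $C\eps\sqrt\tau+C\eps^{-8}\sigma\sqrt n$. For the first term, note that $v_j\norm{Y_j}_2\leq s_1+\norm h_2$ for $j\in\cA$. Since $C\eps^3\leq\eps^2$, it follows from \eqref{eq:s1} that
\[
v_j^2\norm{Y_j}_2^2\leq\min(\norm{Y_j}_2^2,\eps^2\tau/n)+C\eps^{-2}\kappa\sigma^2.
\]
Using the Cauchy--Schwarz inequality with (E2), and then (E4), we obtain
\[
\Norm{\sum_{j\in\cA}v_jY_j}_2^2\leq(1+2\eps)\sum_{j\in\cA}v_j^2\big(\norm{Y_j}_2^2+\kappa\sigma^2\big)\leq(1+2\eps)^2\tau+C\eps^{-23}\sigma^2n.
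\]
Finally $\sigma\sqrt n\leq C(r_\delta+r_\cO)$, because $t\leq3\log(1/\delta)$. We have proved that
\begin{equation}\label{eq:II}
\norm{\hat\mu-\mu}_2\leq(1+C\eps)\rtr+C\eps^{-12}(r_\delta+r_\cO).
\end{equation}

We use \eqref{eq:II} if $\rtr$ is the largest of the three terms, and \eqref{eq:I} otherwise. With $\eps=\eta/C_0$ and $C_0$ large enough, the theorem follows.
\end{proof}

\section{Optimality of the three constants}\label{sec:lower}

The lower bounds below are not new, and we include their short proofs for completeness. Part (i) is the classical Gaussian bound. Part (ii) adapts the simplex example of \cite{GHP} and the usual two-point example for Huber's model.

\begin{Proposition}
Let $\delta\leq1/2$. Suppose that an estimator, which may depend on $\Sigma$, satisfies $\bP[\norm{\hat\mu-\mu}_2>\rho]\leq\delta$ whenever Assumption~\ref{assum} holds.
\begin{itemize}
\item[(i)] The radius $\rho$ is at least the $(1-\delta)$-quantile of $\norm G_2$, where $G\sim\cN(0,\Sigma/N)$. This quantile is at least $(1-o(1))\rtr$ as $\mathbf r(\Sigma)\to\infty$, and at least $(1-o(1))r_\delta$ as $\delta\to0$.
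\item[(ii)] Fix $d\geq2$, $\Sigma=I_d$ and $\delta,p\in(0,1/d)$, and let $k=\lceil pN+N^{2/3}\rceil$. For $N$ large enough, $\rho\geq2\sqrt{p(1-1/d)}$. If the guarantee is only required when $\cO$ is independent of the clean data, then $\rho\geq\sqrt p$.
\end{itemize}
\end{Proposition}

\begin{proof}
(i) Take uncorrupted $\cN(\mu,\Sigma)$ data and the prior $\mu\sim\cN(0,\lambda\Sigma)$. The posterior is Gaussian with covariance $\Sigma/(N+1/\lambda)$. By Anderson's inequality, the ball of radius $\rho$ with the largest posterior mass is centered at the posterior mean. Letting $\lambda\to\infty$ gives the first claim. The two estimates follow from ${\rm Var}(\norm G_2^2)\leq2\rtr^4/\mathbf r(\Sigma)$ and from projecting $G$ on a top eigenvector of $\Sigma$.

(ii) Let $(e_l)$ be the canonical basis of $\bR^d$. Let $Q$ give mass $p$ to each point $e_l/\sqrt p$ and the remaining mass to $0$. Let $P_l$ be obtained from $Q$ by moving the atom $e_l/\sqrt p$ to $-e_l/\sqrt p$. The covariance of $P_l$ is at most $I_d$, and its mean is $\mu_l=\sqrt p\,(\sum_ie_i-2e_l)$. With probability $1-o(1)$, a sample from $P_l$ has at most $k$ points at the moved atom, and the adversary moves them back. So, for a sample from $Q$ and for each $l$, we have $\bP[\norm{\hat\mu-\mu_l}_2>\rho]\leq\delta+o(1)<1/d$. Some point is therefore within distance $\rho$ of all the $\mu_l$. The average squared distance from any point to the $\mu_l$ is at least $4p(1-1/d)$, which gives the first bound.

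For the second, let $p'=p/(1-p)$, and let $P_\pm$ give mass $p'$ to $\pm e_1/\sqrt{p'}$ and the rest to $0$. These laws have covariance at most $I_d$ and means $\pm\sqrt{p'}e_1$. Replace each observation, independently with probability $p$, by $\mp e_1/\sqrt{p'}$. The resulting law is the same for both signs, and at most $k$ points are replaced with probability $1-o(1)$. As before, some point is within distance $\rho$ of both means, so $\rho\geq\sqrt{p'}\geq\sqrt p$.
\end{proof}

In part (ii), $\rtr$ and $r_\delta$ tend to $0$ and $r_\cO$ tends to $c_\cO\sqrt p$ as $N\to\infty$. The dimension may be taken large and $p$ small. Together with part (i), this shows that in Theorem~\ref{theo:main} the factor $1+\eta$ cannot be replaced by a constant smaller than $1$, whichever of the three terms is the largest.

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{AK} S.~Arora and S.~Kale. A combinatorial, primal-dual approach to semidefinite programs. \emph{J. ACM}, 63(2), 2016.

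\bibitem{BSS} J.~Batson, D.~A. Spielman and N.~Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.}, 41(6), 2012.

\bibitem{Cat} O.~Catoni. Challenging the empirical mean and empirical variance: a deviation study. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 48(4), 2012.

\bibitem{CG} O.~Catoni and I.~Giulini. Dimension-free PAC-Bayesian bounds for matrices, vectors, and linear least squares regression. Preprint, 2017.

\bibitem{CDG} Y.~Cheng, I.~Diakonikolas and R.~Ge. High-dimensional robust mean estimation in nearly-linear time. In \emph{SODA}, 2019.

\bibitem{CFB} Y.~Cherapanamjeri, N.~Flammarion and P.~L. Bartlett. Fast mean estimation with sub-Gaussian rates. In \emph{COLT}, 2019.

\bibitem{DL} J.~Depersin and G.~Lecu\'e. Robust sub-Gaussian estimation of a mean vector in nearly linear time. \emph{Ann. Statist.}, 50(1), 2022. First version on arXiv, June 2019.

\bibitem{DKKLMS} I.~Diakonikolas, G.~Kamath, D.~M. Kane, J.~Li, A.~Moitra and A.~Stewart. Robust estimators in high dimensions without the computational intractability. In \emph{FOCS}, 2016.

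\bibitem{DKP} I.~Diakonikolas, D.~M. Kane and A.~Pensia. Outlier robust mean estimation with subgaussian rates via stability. In \emph{NeurIPS}, 2020.

\bibitem{DHL} Y.~Dong, S.~B. Hopkins and J.~Li. Quantum entropy scoring for fast robust mean estimation and improved outlier detection. In \emph{NeurIPS}, 2019.

\bibitem{GHP} S.~Gupta, S.~B. Hopkins and E.~Price. Beyond Catoni: sharper rates for heavy-tailed and robust mean estimation. In \emph{COLT}, 2024. arXiv:2311.13010.

\bibitem{Hop} S.~B. Hopkins. Mean estimation with sub-Gaussian rates in polynomial time. \emph{Ann. Statist.}, 48(2), 2020.

\bibitem{HLZ} S.~B. Hopkins, J.~Li and F.~Zhang. Robust and heavy-tailed mean estimation made simple, via regret minimization. In \emph{NeurIPS}, 2020.

\bibitem{LRV} K.~A. Lai, A.~B. Rao and S.~Vempala. Agnostic estimation of mean and covariance. In \emph{FOCS}, 2016.

\bibitem{LMVW} Lee, Mathashery, Valiant and Wang. Optimal sub-Gaussian mean estimation in low dimensions. Public draft, November 2026.

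\bibitem{LV1} J.~C.~H. Lee and P.~Valiant. Optimal sub-Gaussian mean estimation in $\bR$. In \emph{FOCS}, 2021.

\bibitem{LV2} J.~C.~H. Lee and P.~Valiant. Optimal sub-Gaussian mean estimation in very high dimensions. In \emph{ITCS}, 2022.

\bibitem{LLVZ} Z.~Lei, K.~Luh, P.~Venkat and F.~Zhang. A fast spectral algorithm for mean estimation with sub-Gaussian rates. In \emph{COLT}, 2020.

\bibitem{LM19} G.~Lugosi and S.~Mendelson. Sub-Gaussian estimators of the mean of a random vector. \emph{Ann. Statist.}, 47(2), 2019.

\bibitem{LM21} G.~Lugosi and S.~Mendelson. Robust multivariate mean estimation: the optimality of trimmed mean. \emph{Ann. Statist.}, 49(1), 2021.

\bibitem{ORT} R.~I. Oliveira, Z.~F. Rico and P.~Thompson. The optimization landscape of robust high-dimensional mean estimation: stability, moment adaptation, and mirror descent reweighting. arXiv:2611.14966, 2026.

\bibitem{Owen} A.~B. Owen. \emph{Empirical Likelihood}. Chapman \& Hall/CRC, 2001.

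\bibitem{Rub} B.~Rubtsov. Unknown-scale sharp mean estimation under finite covariance. arXiv:2612.09049, 2026.

\bibitem{SV} N.~Srivastava and R.~Vershynin. Covariance estimation for distributions with $2+\varepsilon$ moments. \emph{Ann. Probab.}, 41(5), 2013.

\end{thebibliography}
\end{footnotesize}

\end{document}
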